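# Factor types and Cartan subalgebras for all higher rank Baumslag–Solitar semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valente and Yang determined factoriality and type for one family of higher rank Baumslag–Solitar semigroups, and found a Cartan subalgebra for a second family. We solve both problems for every higher rank Baumslag–Solitar semigroup. The criteria for factoriality, type and simplicity are numerical and do not depend on the commutation relations. More generally, we treat every pseudo-free self-similar action of $\mathbb Z$ on a single-vertex $k$-graph. Factors of type $\mathrm{III}_0$ occur, and we classify them. The main tool is an automatic continuity theorem for central elements, valid for every countable group.

## 1. Introduction

### Setting

Let $\Lambda$ be a single-vertex $k$-graph with degree map $d$, empty path $\varnothing$, and $n_i$ edges of colour $i$, where $1\le n_i<\infty$. Write $\mathbf n^h=\prod_i n_i^{h_i}$ and $\mathbf 1=(1,\dots,1)$, and let $\epsilon_1,\dots,\epsilon_k$ be the standard basis of $\mathbb Z^k$.

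Let a countable group $G$ act self-similarly on $\Lambda$. Thus the action preserves degrees, and there are restrictions $g|_\mu\in G$ with $g|_\varnothing=g$ and
$$g\cdot(\mu\nu)=(g\cdot\mu)(g|_\mu\cdot\nu),\qquad g|_{\mu\nu}=(g|_\mu)|_\nu,\qquad (gg')|_\mu=g|_{g'\cdot\mu}\,g'|_\mu .$$
We always assume the action is *pseudo-free*: $g\cdot\mu=\mu$ and $g|_\mu=1$ imply $g=1$.

Let $\mathcal O$ be the reduced C\*-algebra of the associated groupoid (see §2). For amenable $G$ it is the universal algebra $\mathcal O_{G,\Lambda}$ of [LY2, VY]. It has a dense $*$-subalgebra $\mathcal A=\operatorname{span}\{s_\mu u_gs_\nu^*\}$ and a canonical KMS state
$$\omega(s_\mu u_gs_\nu^*)=\delta_{\mu,\nu}\,\delta_{g,1}\,\mathbf n^{-d(\mu)}.$$
Put $\mathcal M=\pi_\omega(\mathcal O)''$. The group $\Gamma=\{\mathbf n^h:h\in\mathbb Z^k\}$ is trivial, or dense in $\mathbb R_{>0}$, or equal to $b^{\mathbb Z}$ for an integer $b\ge2$.

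A *higher rank Baumslag–Solitar (BS) semigroup* $\Lambda_\theta(\mathbf n,\mathbf m)$ [VY] is a self-similar action of $\mathbb Z$ in which the edges $e^i_0,\dots,e^i_{n_i-1}$ of colour $i$ satisfy
$$j\cdot e^i_s=e^i_{(s+j)\bmod n_i},\qquad j|_{e^i_s}=m_i\lfloor (s+j)/n_i\rfloor ,\qquad m_i\in\mathbb Z\setminus\{0\}.$$
Here $\theta$ denotes the commutation relations of $\Lambda$. Such an action is pseudo-free.

### Previous results

Valente and Yang [VY] proved the following.

* For $\mathbf m=\mathbf 1$ with the division relations, $\mathcal M$ is a factor iff $\mathcal O$ is simple iff the $n_i$ are multiplicatively independent. The type is then $\mathrm{III}_{1/n}$ for $k=1$ and $\mathrm{III}_1$ for $k\ge2$.
* For $\mathbf n=\mathbf 1$, the algebra $\mathcal O$ has a canonical Cartan subalgebra.

For trivial $G$, types were computed by Yang [Ya] and by Laca, Larsen, Neshveyev, Sims and Webster [LLNSW]. In rank one, Yoshida [Yo] obtained type $\mathrm{III}_{1/n}$ for faithful actions under a genericity hypothesis. Izumi [Iz] described flows of weights for Cuntz–Pimsner algebras through tail boundaries. A measure-theoretic factoriality criterion for general groupoids is given in [BCDK]. Simplicity of $\mathcal O_{G,\Lambda}$ is characterised by $G$-cofinality and $G$-aperiodicity in [LY2].

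Li and Yang [LY1] found Cartan subalgebras for locally faithful actions. Archey, Duwenig, Hua, McCormick, Norton and Yang [A+] recently treated non-faithful actions of $\mathbb Z$ on finite graphs of rank one. They assume a dynamical condition that characterises closedness of the relevant subgroupoid, and a condition on cycles without entrances.

### New results

For integers $b,c\ge2$, consider the flow built under the constant function $\log b$ over the Bernoulli shift with $c$ equal weights. Let $R_{b,c}$ be the injective $\mathrm{III}_0$ factor with this flow of weights. The flow has eigenvalue group $(2\pi/\log b)\mathbb Z$, and entropy $\log c/\log b$ by Abramov's formula. So the factors $R_{b,c}$ are pairwise non-isomorphic.

Let $X$ be the infinite path space of $\Lambda$, with shifts $\sigma^p$. When $G=\mathbb Z$, let $N\mathbb Z$ ($N\ge0$) be the kernel of the action, and put
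$$\mathcal B=\big(C(X)\cup\{u_N\}\big)'\cap\mathcal O .$$

**Theorem A.** *Let $\Lambda_\theta(\mathbf n,\mathbf m)$ be any higher rank BS semigroup. Put $g_i=\gcd(n_i,m_i)$ and*
$$Q=\Big\{h\in\mathbb Z^k:\ \mathbf m^h=\mathbf n^h,\ \text{ and }\sum_{i:\,g_i=g}h_i=0\text{ for every }g\ge2\Big\}.$$

1. *$\mathcal M$ is a factor iff $Q=0$ and $|m_i|\ne n_i$ for some $i$. Whenever some $|m_i|\neq n_i$, the centres of $\mathcal O$ and $\mathcal M$ are $C(\mathbb T^r)$ and $L^\infty(\mathbb T^r)$, where $r=\operatorname{rank}Q$.*
2. *$\mathcal O$ is simple iff $Q=0$ and $n_i\nmid m_i$ for some $i$.*
3. *If $k=1$, $n\ge2$ and $|m|=cn$ for an integer $c\ge2$, then $\mathcal M\cong R_{n,c}$. In every other factorial case, $\mathcal M$ is the injective factor of type $\mathrm{II}_1$, $\mathrm{III}_1$ or $\mathrm{III}_{1/b}$, according as $\Gamma$ is trivial, dense or $b^{\mathbb Z}$.*
4. *$\mathcal B$ is a Cartan subalgebra of $\mathcal O$.*

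The cases $\mathbf m=\mathbf 1$ and $\mathbf n=\mathbf 1$ recover the two theorems of [VY]. Other parameters behave differently:

* $\mathrm{BS}^+(2,4)$ gives a factor of type $\mathrm{III}_0$.
* Take $\mathbf n=(2,2)$, $\mathbf m=(4,6)$ and the relations $e^1_se^2_t=e^2_se^1_t$. Then $\Lambda$ is periodic and $\mathcal O$ is not simple, yet $\mathcal M$ is a factor of type $\mathrm{III}_{1/2}$.

Now consider any pseudo-free action of $\mathbb Z$. On the stabiliser of $\mu$, the map $j\mapsto j|_\mu$ is an injective homomorphism. It is therefore multiplication by a number $\rho(\mu)\in\mathbb Q^\times$. This is the analogue of the modular homomorphism of a Baumslag–Solitar group. Put
$$P=\{p-q:\ \sigma^px=\sigma^qx\text{ and }\rho(x(0,p))=\rho(x(0,q))\text{ for all }x\in X\}.$$
This is a subgroup of the periodicity group of the underlying graph $\Lambda$ (see §4).

**Theorem B.** *Let $G=\mathbb Z$.*

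1. *If $|\rho|\equiv1$, then $\mathcal M$ is not a factor. Otherwise the centres of $\mathcal O$ and $\mathcal M$ are $C(\mathbb T^r)$ and $L^\infty(\mathbb T^r)$, where $r=\operatorname{rank}P$.*
2. *$\mathcal O$ is simple iff $P=0$ and $\rho(\Lambda)\not\subset\mathbb Z$.*
3. *Suppose $\mathcal M$ is a factor and $\Gamma=b^{\mathbb Z}$, and write $n_i=b^{l_i}$. If there is an integer $c\ge2$ with $|\rho(e)|=c^{l_i}$ for all $i$ and all edges $e$ of colour $i$, then $\mathcal M\cong R_{b,c}$. Otherwise $\mathcal M$ is the injective $\mathrm{III}_{1/b}$ factor.*
4. *$\mathcal B$ is a regular maximal abelian subalgebra of $\mathcal O$. It fails to be Cartan exactly when the following holds:*

   $(*)$ *$N>0$, and for some prime $\ell\mid N$ the element $N/\ell$ fixes two paths $\lambda,\mu\in\Lambda^{\mathbf 1}$ with $\ell\nmid\rho(\lambda)$ and $\ell\mid\rho(\mu)$.*

Condition $(*)$ is a finite check. It does occur, for example in rank one with three odometer orbits having parameters $(1,1)$, $(1,2)$ and $(2,2)$.

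**Theorem C.** *Let $G$ be any countable group.*

1. *The centre of $\mathcal M$ is the weak closure of the centre of $\mathcal A$. Hence $\mathcal M$ is a factor iff $\mathcal O$ is prime iff $\mathcal O$ has trivial centre.*
2. *Suppose $\mathcal M$ is a factor. It has type $\mathrm{II}_1$ if $\Gamma$ is trivial, and type $\mathrm{III}_1$ if $\Gamma$ is dense. If $\Gamma=b^{\mathbb Z}$, it has type $\mathrm{III}_{1/b}$ or $\mathrm{III}_0$. In the $\mathrm{III}_0$ case, the flow of weights is built under the constant $\log b$ over a mixing probability-preserving transformation.*

We use the standard theory of the flow of weights and the Connes–Krieger–Haagerup classification of injective factors [Ta]. We do not treat graphs with several vertices or KMS states other than $\omega$.

## 2. The groupoid

We recall the groupoid $\mathcal G$ of [LY2, §5]. Its arrows are the symbols $[\mu,g,\nu,x]$, modulo the equivalence relation generated by
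$$[\mu,g,\nu,\lambda x]=[\mu(g\cdot\lambda),\,g|_\lambda,\,\nu\lambda,\,x].\tag{2.1}$$
The arrow $[\mu,g,\nu,x]$ goes from $\nu x$ to $\mu(g\cdot x)$ and has degree $d(\mu)-d(\nu)$. The product is
$$[\mu,g,\nu,g'\cdot x]\,[\nu,g',\nu',x]=[\mu,gg',\nu',x].$$

Call $Z(\mu,g,\nu)=\{[\mu,g,\nu,x]:x\in X\}$ a *cell* of *level* $(d(\mu),d(\nu))$. Cells are compact open bisections and form a basis of the topology. By (2.1), a cell of level $(p,q)$ is a finite union of cells of level $(p+v,q+v)$, for any $v\in\mathbb N^k$. Pseudo-freeness implies that $\mathcal G$ is Hausdorff and that *distinct triples of the same level give disjoint cells*.

The indicator function of $Z(\mu,g,\nu)$ is $s_\mu u_gs_\nu^*$. Elements of $\mathcal O=C_r^*(\mathcal G)$ are continuous functions on $\mathcal G$, square-summable on source fibres, and they multiply by convolution. If $G$ is amenable, then $\mathcal G$ is amenable and $\mathcal O$ is nuclear [LY2], so $\mathcal M$ is injective.

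We use the following notation.

* $\mathcal G^h$ is the set of arrows of degree $h$, and $\mathcal A_h$ is the corresponding part of $\mathcal A$. For a subgroup $H\le\mathbb Z^k$, put $\mathcal G^H=d^{-1}(H)$.
* $K=\{h\in\mathbb Z^k:\mathbf n^h=1\}$.
* $\mathcal I$ is the interior of the isotropy, an open normal subgroupoid, and $\mathcal I^0=\mathcal I\cap\mathcal G^0$. If $Z(\mu,g,\nu)\subset\mathcal I$, then $\mu X=\nu X$.
* $\mathcal G_\Lambda$ is the open subgroupoid of arrows $[\mu,1,\nu,x]$. This is the usual path groupoid, in which an arrow is determined by its source, range and degree.

The degree-zero arrows of $\mathcal G_\Lambda$ give tail equivalence on $X$, whose classes are dense. So a locally constant tail-invariant function on $X$ is constant.

Give $X$ the probability measure for which $\mu X$ has measure $\mathbf n^{-d(\mu)}$. Comparing measures of cylinders shows that $d(\mathcal I)\subset K$. The state $\omega$ is integration over the unit space $X$, and it is faithful on $\mathcal O$. Being a KMS state, it extends to a faithful normal state on $\mathcal M$. Its modular group multiplies $\mathcal A_h$ by $(\mathbf n^h)^{-it}$.

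The GNS space is $L^2(\mathcal G)$, formed with counting measure on source fibres. A cell of level $(p,q)$ has measure $\mathbf n^{-q}$. We regard $\mathcal M$ as a subspace of $L^2(\mathcal G)$. Left and right multiplication by elements of $\mathcal A$ extend to bounded convolution operators on $L^2(\mathcal G)$.

## 3. Automatic continuity and the proof of Theorem C

Put
$$\mathcal H=\{\xi\in L^2(\mathcal G):a\xi=\xi a\text{ for all }a\in\mathcal A_0\},\qquad \mathcal C=\mathcal H\cap\mathcal M=\mathcal A_0'\cap\mathcal M .$$
For $p\in\mathbb N^k$ define
$$\phi^p(\xi)=\sum_{\lambda\in\Lambda^p}s_\lambda\xi s_\lambda^*,\qquad \psi^p(\xi)=\mathbf n^{-p}\sum_{\lambda\in\Lambda^p}s_\lambda^*\xi s_\lambda .$$
The $\phi^p$ form a semigroup of $\omega$-preserving unital endomorphisms of $\mathcal M$, so they are isometries of $L^2(\mathcal G)$. By the KMS condition, $\psi^p$ is the adjoint of $\phi^p$.

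A vector $\xi\in\mathcal H$ commutes with the matrix units $s_\lambda s_{\lambda'}^*$ for $\lambda,\lambda'\in\Lambda^p$. Hence
$$s_\lambda^*\xi s_{\lambda'}=\delta_{\lambda,\lambda'}\,\psi^p(\xi),\qquad \phi^p\psi^p(\xi)=\xi.\tag{3.1}$$
We have $\psi^p(\xi)\in\mathcal H$ because $\xi$ commutes with $s_\lambda\mathcal A_0s_\lambda^*$. We have $\phi^p(\xi)\in\mathcal H$ because the spaces $s_\lambda\mathcal A_0s_{\lambda'}^*$ span $\mathcal A_0$.

So $\phi$ extends to a unitary action of $\mathbb Z^k$ on $\mathcal H$, which acts on $\mathcal C$ by automorphisms. Checking on generators gives
$$y\xi=\phi^h(\xi)\,y\qquad(y\in\mathcal A_h,\ \xi\in\mathcal H).\tag{3.2}$$
Since $1\in\operatorname{span}\mathcal A_h\mathcal A_h^*$, a vector of $\mathcal H$ is fixed by $\phi^h$ iff it commutes with $\mathcal A_h$. Write $\mathcal H^H$ and $\mathcal C^H$ for the fixed points of a subgroup $H$. Then the centre of $\mathcal M$ is $\mathcal C^{\mathbb Z^k}$.

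An *$H$-set* is a nonempty compact open subset $A$ of some $\mathcal G^h$ such that $1_A\in\mathcal H^H$. The last condition says exactly that $A\subset\mathcal I$ and that $A$ is invariant under conjugation by $\mathcal G^H$.

The size of the fibre $A_x$ is locally constant and tail-invariant, so it is a positive constant. Nonempty intersections and differences of $H$-sets are $H$-sets. Hence distinct minimal $H$-sets are disjoint, and every $H$-set is a finite union of minimal ones. By (3.1), the action $\phi$ permutes the $H$-sets and preserves inclusions. So it permutes the minimal ones.

**Proposition 3.1.** *The indicators of the minimal $H$-sets form an orthogonal basis of $\mathcal H^H$.*

The reduction to invariant sets of finite measure is the idea behind the criterion of [BCDK]. The new point is that such sets are automatically compact and open.

*Proof.* The space $\mathcal H^H$ is defined by commutation with indicators of homogeneous bisections. So it is stable under restriction to each $\mathcal G^h$. It is also stable under $\xi\mapsto1_E\circ\xi$ for Borel sets $E\subset\mathbb C$ bounded away from $0$, because convolution by the indicator of a bisection only translates and truncates a function.

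It therefore suffices to show that a $\{0,1\}$-valued $\xi\in\mathcal H$ supported on $\mathcal G^{p-q}$ is almost everywhere the indicator of a compact open set.

Let $V_j$ be the closed span of the indicators of cells of level $(p+j\mathbf 1,q+j\mathbf 1)$. These spaces increase, and their union is dense in $L^2(\mathcal G^{p-q})$. Put $\xi_j=\psi^{j\mathbf 1}(\xi)$. It lies in $\mathcal H$ and is $\{0,1\}$-valued by (3.1). The contraction $\psi^{j\mathbf 1}$ maps $V_j$ into $V_0$, so
$$\operatorname{dist}(\xi_j,V_0)\le\operatorname{dist}(\xi,V_j)\longrightarrow0 .$$

Let $\mathcal D$ be the set of indicators of finite, possibly empty, unions of cells of level $(p,q)$. Distinct elements of $\mathcal D$ are at distance at least $\mathbf n^{-q/2}$. Let $v_j$ be the orthogonal projection of $\xi_j$ onto $V_0$, and put $\eta_j=1_{\{v_j>1/2\}}\in\mathcal D$. Then $|\xi_j-\eta_j|\le2|\xi_j-v_j|$ pointwise, so $\|\xi_j-\eta_j\|_2\to0$.

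For $\lambda,\lambda'\in\Lambda^{\mathbf 1}$ we have $s_\lambda^*\eta_js_{\lambda'}\in\mathcal D$. To see this, refine $\eta_j$ to level $(p+\mathbf 1,q+\mathbf 1)$, keep the cells with prefixes $\lambda,\lambda'$, and delete those prefixes. By (3.1), $s_\lambda^*\xi_js_{\lambda'}=\delta_{\lambda,\lambda'}\xi_{j+1}$. Hence
$$\|s_\lambda^*\eta_js_{\lambda'}-\delta_{\lambda,\lambda'}\eta_{j+1}\|_2\longrightarrow0 .$$
Since $\mathcal D$ is uniformly discrete, these differences vanish for large $j$. That is, $\eta_j=\phi^{\mathbf 1}(\eta_{j+1})$ for large $j$.

The sequence $\phi^{j\mathbf 1}(\eta_j)$ is therefore eventually constant. It converges to $\xi$, because $\|\xi-\phi^{j\mathbf 1}(\eta_j)\|_2=\|\xi_j-\eta_j\|_2$. Each of its terms is the indicator of a compact open set. ∎

*Proof of Theorem C.* (1) By Proposition 3.1 with $H=\mathbb Z^k$, the centre of $\mathcal A$ is $\|\cdot\|_2$-dense in the centre of $\mathcal M$. As it is a unital $*$-subalgebra of an abelian von Neumann algebra, it is weakly dense. A weakly dense C\*-subalgebra of a factor is prime, and a prime unital C\*-algebra has trivial centre. The equivalences follow.

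(2) If $\Gamma$ is trivial, then $\omega$ is a trace and $\mathcal M$ is infinite-dimensional. So the type is $\mathrm{II}_1$.

In general put $\chi(h)=\log\mathbf n^h$, and let $U_t$ be translation by $t$ on $L^2(\mathbb R)$. After a Fourier transform, the continuous core $\widetilde{\mathcal M}$ is generated by $1\otimes L^\infty(\mathbb R)$ and the operators $y\otimes U_{\chi(h)}$ with $y\in\mathcal A_h$. The dual action is translation.

A central element of $\widetilde{\mathcal M}$ commutes with $1\otimes L^\infty(\mathbb R)$ and $\mathcal A_0\otimes1$, so it lies in $\mathcal C\mathbin{\bar\otimes}L^\infty(\mathbb R)$. By Proposition 3.1, elements of $\mathcal C$ are supported on $\mathcal G^K$, so they are fixed by the modular group. Thus $\mathcal C\mathbin{\bar\otimes}L^\infty(\mathbb R)\subset\widetilde{\mathcal M}$. By (3.2), the centre of $\widetilde{\mathcal M}$ is
$$\{f\in L^\infty(\mathbb R,\mathcal C):\ f(t+\chi(h))=\phi^h(f(t))\text{ for all }h\in\mathbb Z^k\}.\tag{3.3}$$

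*Suppose $\Gamma$ is dense.* We show that every $f$ in (3.3) is constant. By convolving with an approximate identity, we may assume $f$ is norm continuous. For a minimal $\{0\}$-set $A$, put $f_A(t)=\langle f(t),1_A\rangle/\|1_A\|_2$. Then $f_A(t+\chi(h))=f_{\phi^{-h}A}(t)$.

Suppose $f_A(t)\neq0$ for some $t$. By continuity and Bessel's inequality, the set $\{\phi^{-h}A:|\chi(h)|<\varepsilon\}$ is finite for some $\varepsilon>0$. Let $H_A$ be the stabiliser of $A$. Then finitely many cosets of $\chi(H_A)$ cover the infinite bounded set $\chi(\mathbb Z^k)\cap(-\varepsilon,\varepsilon)$. So $\chi(H_A)$ is not discrete, and hence is dense in $\mathbb R$. Since $f_A$ is invariant under $\chi(H_A)$, it is constant.

Thus $f$ is constant, with value in $\mathcal C^{\mathbb Z^k}=\mathbb C$. So $\widetilde{\mathcal M}$ is a factor and $\mathcal M$ has type $\mathrm{III}_1$.

*Suppose $\Gamma=b^{\mathbb Z}$.* Then (3.3) shows that $\mathcal C^K$ is abelian, say $\mathcal C^K=L^\infty(Y,\omega)$. It also identifies the flow of weights with the flow built under $\log b$ over the transformation $T$ of $Y$ given by a generator of $\mathbb Z^k/K$.

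By Proposition 3.1, $T$ permutes the orthogonal basis of $L^2(Y)$ given by the minimal $K$-sets. The sum over a finite orbit is central in $\mathcal M$, so $\{X\}$ is the only finite orbit. If $X$ is the only $K$-set, then $Y$ is a point and the type is $\mathrm{III}_{1/b}$. Otherwise $T$ is mixing and $Y$ is nonatomic. The flow is then properly ergodic, and the type is $\mathrm{III}_0$. ∎

## 4. The isotropy for actions of $\mathbb Z$

From now on $G=\mathbb Z$, written additively.

**The homomorphism $\rho$.** The restriction identities give $\rho(\mu\nu)=\rho(\mu)\rho(\nu)$. If $j$ fixes $\mu$, then computing $(j+j')|_\mu$ in two ways gives $j|_{j'\cdot\mu}=j|_\mu$. So $\rho$ is constant on orbits. Consequently
$$\rho[\mu,j,\nu,x]=\rho(\mu)/\rho(\nu)$$
defines a locally constant homomorphism $\mathcal G\to\mathbb Q^\times$. Put $\mathcal S=\mathcal I\cap\ker\rho$. This is an open normal subgroupoid.

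We have
$$N>0\iff\rho(\Lambda)\subset\mathbb Z.\tag{4.1}$$
Indeed, if $N>0$, then $N|_\mu=N\rho(\mu)$ acts trivially, so $\rho(\mu)\in\mathbb Z$. Conversely, suppose $\rho$ is integer-valued. Then the finite-index subgroup fixing all edges is stable under restriction, so it acts trivially.

**Isotropy of degree zero.** Let $\mathcal T$ be the isotropy of $\mathcal G^0$. It consists of the arrows $[\mu,j,\mu,y]$ with $j\cdot y=y$, and $\rho=1$ on $\mathcal T$. Put
$$\tau[\mu,j,\mu,y]=j/\rho(\mu).$$
This respects (2.1), is locally constant, and embeds each group $\mathcal T_x$ in $\mathbb Q$. Conjugating $[\nu,j,\nu,y]$ by $[\mu,j',\nu,y]$ gives $[\mu,j,\mu,j'\cdot y]$. Hence
$$\tau(\gamma t\gamma^{-1})=\rho(\gamma)^{-1}\tau(t).\tag{4.2}$$
Also, $\mathcal I^0$ is the union of the cells $Z(\mu,j,\mu)$ with $j\in N\mathbb Z$. In particular $\mathcal I^0=X$ if $N=0$.

Suppose $N>0$, and put $t_x=[\varnothing,N,\varnothing,x]$. For $\gamma$ in the isotropy group at $x$, (4.2) gives $\tau(\gamma^{-1}t_x^j\gamma t_x^{-j})=(\rho(\gamma)-1)jN$. So
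$$\rho(\gamma)\ne1\ \Longrightarrow\ \text{the conjugates }t_x^j\gamma t_x^{-j}\ (j\in\mathbb Z)\text{ are distinct}.\tag{4.3}$$

**Periods.** Let $\operatorname{Per}\Lambda=\{p-q:\sigma^p=\sigma^q\}$. The shifts commute and are surjective, so the condition depends only on $p-q$ and defines a group.

If $Z(\mu,0,\nu)\subset\mathcal I$, then $\mu y=\nu y$ for all $y$. Applying $\sigma^{d(\mu)+d(\nu)}$ shows that $d(\mu)-d(\nu)\in\operatorname{Per}\Lambda$.

Conversely, for $h\in\operatorname{Per}\Lambda$, let $W_h(x)\in\mathcal G_\Lambda$ be the arrow of degree $h$ from $x$ to $x$. These arrows form a compact open bisection $W_h$ that is invariant under conjugation by $\mathcal G_\Lambda$. In particular $\rho$ is constant on $W_h$. It follows that $P$ is a group, and that
$$\operatorname{Per}\Lambda=d(\mathcal I\cap\mathcal G_\Lambda),\qquad P=d(\mathcal S\cap\mathcal G_\Lambda).$$

**Periodic points.** Call $x=\lambda\lambda\lambda\cdots$ with $d(\lambda)\ge\mathbf 1$ a *periodic point*. Periodic points are dense in $X$. If $\rho\not\equiv1$, then those with $\rho(\lambda)\ne1$ are already dense.

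Each $\sigma^{\epsilon_i}$ permutes the finite fixed-point set of $\sigma^{d(\lambda)}$. So there is $a\ge1$ with $\sigma^{a\epsilon_i}x=x$ for all $i$. Let $L_x$ be the isotropy group of $\mathcal G_\Lambda$ at $x$. It is abelian, and $d(L_x)\supset a\mathbb Z^k$. Hence
$$\gamma^a\in\mathcal T_xL_x\quad\text{for every }\gamma\text{ in the isotropy group of }\mathcal G\text{ at }x.\tag{4.4}$$

**Lemma 4.1.**

(a) *The groups $\mathcal S_x$ are abelian.*

(b) *If $N=0$, then $\mathcal S=\mathcal I$.*

(c) *Every element of $d(\mathcal S)$ has a positive multiple in $P$.*

(d) *If $|\rho|\not\equiv1$ and $h\in P$, then $W_h$ is a $\mathbb Z^k$-set.*

*Proof.* (a) Let $x$ be periodic, and let $E$ be the kernel of $\rho$ on the isotropy group at $x$. By (4.2), $\mathcal T_x$ is central in $E$. It is torsion-free and contains all commutators. For $\alpha,\beta\in E$, (4.4) gives $[\alpha,\beta]^{a^2}=[\alpha^a,\beta^a]=1$. So $E$, and hence $\mathcal S_x$, is abelian. For general $x$, extend elements of $\mathcal S_x$ to local sections of $\mathcal S$, and use the density of periodic points and the Hausdorff property.

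(b) Let $Z(\mu,j,\nu)\subset\mathcal I$, and let $j'\neq0$ fix $\mu$ and $\nu$. Conjugating by $u_{j'}$ shows that $Z(\mu,\,j+j'\rho(\mu)-j'\rho(\nu),\,\nu)\subset\mathcal I$. So $j'(\rho(\mu)-\rho(\nu))$ acts trivially on $X$, and therefore equals $0$.

(c) Let $\gamma\in\mathcal S$. Moving $\gamma$ inside a cell, we may assume it lies over a periodic point $x=\lambda\lambda\cdots$. If $N=0$, we may also assume $\rho(\lambda)\ne1$, by (4.1). Write $\gamma^a=t\eta$ with $t\in\mathcal T_x$ and $\eta\in L_x$. Then $\rho(\eta)=1$, and it suffices to show that a positive power of $\eta$ lies in $\mathcal I$.

If $N>0$, then $t^N\in\mathcal I_x$. Modulo the normal subgroup $\mathcal I_x$ we have $\eta=t^{-1}$, so $\eta^N\in\mathcal I_x$.

If $N=0$, let $\eta_0=[\lambda,0,\varnothing,x]\in L_x$. The element $\eta_0\gamma^a\eta_0^{-1}\gamma^{-a}=\eta_0t\eta_0^{-1}t^{-1}$ lies in $\mathcal I^0=X$. By (4.2), $(\rho(\lambda)^{-1}-1)\tau(t)=0$. So $t$ is trivial and $\eta\in\mathcal I$.

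(d) For an arrow $\gamma:x\to y$, the element $W_h(x)^{-1}\gamma^{-1}W_h(y)\gamma$ lies in $\mathcal I^0$. Let $\beta(\gamma)$ be its image under $\tau$. We must show that $\beta=0$. This is clear if $N=0$, so assume $N>0$.

The function $\beta$ is locally constant and vanishes on $\mathcal G_\Lambda$. By (4.2), it vanishes on $\mathcal T$ and satisfies
$$\beta(\gamma\gamma')=\rho(\gamma')\beta(\gamma)+\beta(\gamma').$$
Thus $\beta_j(x):=\beta[\varnothing,j,\varnothing,x]$ is $N$-periodic in $j$, and so is bounded uniformly in $j$ and $x$. By (2.1) and the cocycle identity,
$$\beta_j(\lambda y)=\rho(\lambda)^{-1}\beta_{j|_\lambda}(y).$$
Some edge has $|\rho|\ge2$, so every cylinder contains cylinders $\lambda X$ with $|\rho(\lambda)|$ arbitrarily large. Since $\beta_j$ is locally constant, it is zero. The arrows $[\varnothing,j,\varnothing,x]$ and $\mathcal G_\Lambda$ generate $\mathcal G$, so $\beta=0$. ∎

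**Lemma 4.2.** *Let $H\le\mathbb Z^k$. Every $H$-set lies in $\mathcal S$. If $N=0$, or if $|\rho|\not\equiv1$ on $\mathcal G^H$, then there is at most one $H$-set of each degree, and it has exactly one point in each fibre.*

*Proof.* Fibres of $H$-sets are finite, so the first claim follows from (4.3) and Lemma 4.1(b).

Let $A,A'$ be $H$-sets of the same degree, possibly equal. Put
$$f(x)=\max\{|\tau(\alpha^{-1}\alpha')|:\alpha\in A_x,\ \alpha'\in A'_x\}.$$
We must show that $f=0$. If $N=0$, this holds because $\alpha^{-1}\alpha'\in\mathcal I^0=X$.

Otherwise choose $\mu,\nu$ with $d(\mu)-d(\nu)\in H$ and $|\rho(\mu)|>|\rho(\nu)|$. The function $f$ is locally constant, hence bounded. By (4.2), for all $\lambda$ and $y$,
$$f(\lambda\mu^jy)=|\rho(\nu)/\rho(\mu)|^j\,f(\lambda\nu^jy)\longrightarrow0\qquad(j\to\infty).$$
So $f$ has infimum $0$ on every cylinder, and $f=0$. ∎

## 5. Proof of Theorem B

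### (1) The centre

Suppose $|\rho|\equiv1$. Then $N>0$ and $u_Ns_\mu=s_\mu u_{\pm N}$. So $u_N+u_{-N}$ is central and not scalar.

Suppose $|\rho|\not\equiv1$. By Lemma 4.2, the indicators of the $\mathbb Z^k$-sets are central unitaries $z_h$, at most one for each degree $h$. By uniqueness they form a group, isomorphic to the group $P'\le\mathbb Z^k$ of their degrees. By Lemma 4.1(c) and (d), $P\subset P'$ and $P'/P$ is torsion. So $P'\cong\mathbb Z^r$.

By Proposition 3.1, the $z_h$ generate the centre of $\mathcal M$. Since $\omega(z_h)=\delta_{h,0}$, that centre is $L^\infty(\mathbb T^r)$, and the $z_h$ generate the C\*-algebra $C(\mathbb T^r)$. Every nonzero homogeneous component of a central element of $\mathcal O$ is a multiple of some $z_h$. Fejér summation for the gauge action shows that the centre of $\mathcal O$ is $C(\mathbb T^r)$.

### (2) Simplicity

The groupoid $\mathcal G$ is second countable, Hausdorff, étale, minimal and amenable. For such a groupoid, the C\*-algebra is simple iff $\mathcal I=X$ [BCFS].

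If $\mathcal I=X$, then $N=0$ and $P=0$. Conversely, if $N=0$ and $P=0$, then Lemma 4.1(b) and (c) give $\mathcal I=\mathcal S=\mathcal I^0=X$. Now apply (4.1).

### (3) The type

By (1), we have $P=0$ and $|\rho|\not\equiv1$. So $\mathcal S=\mathcal I^0$, and all $K$-sets have degree $0$. If $N=0$, or if $|\rho|\not\equiv1$ on $\mathcal G^K$, then $X$ is the only $K$-set by Lemma 4.2. The proof of Theorem C then gives type $\mathrm{III}_{1/b}$.

In the remaining case, $\rho$ is integer-valued on $\Lambda$, and $|\rho|$ factors through $\mathbb Z^k/K\cong\mathbb Z$. So $|\rho(\mu)|=c^{\,l\cdot d(\mu)}$ for a rational $c>0$, where $l=(l_1,\dots,l_k)$. A positive power of $c$ is an integer and $c\neq1$, so $c$ is an integer $\ge2$. Conversely, the existence of such a $c$ puts us in this case.

Now $\tau$ maps each $\mathcal I^0_x$ onto $D=N\mathbb Z[1/c]$. For $q\in D$, let $A_q=\mathcal I^0\cap\tau^{-1}(q)$. For large $p$ it is the union of the cells $Z(\mu,q\rho(\mu),\mu)$ over $\mu\in\Lambda^p$. The indicators $v_q=1_{A_q}$ form a unitary representation of $D$ with $\omega(v_q)=\delta_{q,0}$. They generate a copy of $L^\infty(\widehat D)$. There are two cases.

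*Case 1: $\rho=1$ on $\mathcal G^K$.* By (4.2), the minimal $K$-sets are the $A_q$, so $\mathcal C^K=L^\infty(\widehat D)$. By (3.2) and (4.2), a generator of $\mathbb Z^k/K$ acts by $v_q\mapsto v_{c'q}$, with a fixed $c'\in\{c,-c\}$.

*Case 2: $\rho(\mu)=-\rho(\nu)$ for some $\mu,\nu$ with $d(\mu)-d(\nu)\in K$.* Each $A_q\cup A_{-q}$ is a $K$-set, and we claim it is minimal. A strictly smaller $K$-set would force $q\ne0$ and would have one point in each fibre. On it, $\tau$ would be a nonzero constant over some cylinder $\lambda X$. But conjugation by $[\lambda\mu,0,\lambda\nu,y]$ changes the sign of $\tau$, a contradiction. So $\mathcal C^K$ is the algebra of even functions on $\widehat D$, and a generator acts by $v_q+v_{-q}\mapsto v_{cq}+v_{-cq}$.

In Case 1, the transformation $T$ is, up to inversion, the natural extension of $z\mapsto z^{c'}$ on $\mathbb T$. In Case 2, it is the natural extension of the map induced by $z\mapsto z^c$ on $\mathbb T/(z\sim\bar z)$. Each of these maps is an interval map with $c$ full affine branches of equal length, and the measure is Lebesgue measure. So $T$ is the Bernoulli shift with $c$ equal weights, which is isomorphic to its inverse. Since $\mathcal M$ is injective, $\mathcal M\cong R_{b,c}$.

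### (4) The Cartan subalgebra

An element $z\in\mathcal O$ that commutes with $C(X)$ vanishes off the isotropy. By continuity it vanishes off $\mathcal I$. If it also commutes with $u_N$, then it vanishes off $\mathcal S$. For $N=0$ this is Lemma 4.1(b), and for $N>0$ it follows from (4.3) and square-summability.

Conversely, the elements vanishing off $\mathcal S$ commute with each other by Lemma 4.1(a), and they include $C(X)$ and $u_N$. Hence
$$\mathcal B=\{z\in\mathcal O:z\text{ vanishes off }\mathcal S\},$$
and $\mathcal B$ is unital and maximal abelian. Since $\mathcal S$ is normal, every $s_\mu u_js_\nu^*$ normalises $\mathcal B$. So $\mathcal B$ is regular.

It remains to decide when there is a faithful conditional expectation onto $\mathcal B$. As in [BNRSW], this is a question of closedness. Let $F_j$ be the interior of the fixed-point set of $j$ in $X$. Then $x\in F_j$ iff $x$ has a prefix $\mu$ with $j\cdot\mu=\mu$ and $j\rho(\mu)\in N\mathbb Z$.

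*Suppose $(*)$ holds.* Put $j=N/\ell$. Then $\lambda^i\mu X\subset F_j$ for all $i$, but $x=\lambda\lambda\cdots$ is not in $F_j$. So $x$ is a limit of points of $F_j$, and also a limit of points moved by $j$.

Suppose $\Psi:\mathcal O\to\mathcal B$ were a conditional expectation, and consider the continuous function $y\mapsto\Psi(u_j)[\varnothing,j,\varnothing,y]$. It is $0$ at points moved by $j$. It is $1$ on $F_j$, because for clopen $V\subset F_j$ we have $u_j1_V\in\mathcal B$, and so $\Psi(u_j)1_V=u_j1_V$. This contradicts continuity at $x$.

*Suppose $(*)$ fails.* We claim that every $F_j$ is closed. If $N=0$, then $F_j=\emptyset$ for $j\ne0$. So let $N>0$, and suppose that $x=\lambda_1\lambda_2\cdots$ lies in $\overline{F_j}\setminus F_j$, where each $\lambda_i\in\Lambda^{\mathbf 1}$. Then $j$ fixes $x$.

Let $C_i\le\mathbb Z/N$ be generated by $j\rho(\lambda_1\cdots\lambda_i)$. These groups are nonzero and decreasing. Choose $i$ with $C_i=C_{i+1}$, and a prime $\ell$ dividing $|C_i|$. Then $N/\ell\in C_i$ fixes $\lambda_{i+1}$, and $\ell\nmid\rho(\lambda_{i+1})$.

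Since $F_j$ meets $\lambda_1\cdots\lambda_iX$, the group $C_i$ fixes some cylinder $\mu_1\cdots\mu_aX$ pointwise, where each $\mu_t\in\Lambda^{\mathbf 1}$. So does $N/\ell$, and hence $\ell\mid\rho(\mu_1\cdots\mu_a)$. Let $t$ be the first index with $\ell\mid\rho(\mu_t)$. Then $\mu_t$ is fixed by $(N/\ell)\rho(\mu_1\cdots\mu_{t-1})$, which generates the same subgroup of $\mathbb Z/N$ as $N/\ell$. So $\lambda_{i+1}$ and $\mu_t$ witness $(*)$, a contradiction.

A degree-zero cell $Z(\mu,j,\nu)$ meets $\mathcal I^0$ in a copy of $F_j$ if $\mu=\nu$, and misses it otherwise. So $\mathcal I^0$ is closed. For each $h$, the set of $x$ with $h\in d(\mathcal S_x)$ is open and invariant, so it is empty or all of $X$. In the latter case, near each $x$ the set $\mathcal S\cap\mathcal G^h$ is the translate of $\mathcal I^0$ by a local section. Hence $\mathcal S$ is clopen.

Restriction of functions to $\mathcal S$ is implemented by compressing each regular representation to $\ell^2(\mathcal S_x)$. So it is a conditional expectation onto $C_r^*(\mathcal S)$. It fixes $\mathcal B$, so $\mathcal B=C^*_r(\mathcal S)$. It is faithful, because the canonical expectation onto $C(X)$ factors through it. ∎

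## 6. Proof of Theorem A

For a BS semigroup, $\rho(\mu)=\mathbf m^{d(\mu)}/\mathbf n^{d(\mu)}$. Hence $P=\{h\in\operatorname{Per}\Lambda:\mathbf m^h=\mathbf n^h\}$. The main task is to prove the following.

**Proposition 6.1.** *$P$ is a finite-index subgroup of $Q$.*

For a set $J$ of colours, let $\Lambda_J$ be the subgraph using only those colours.

**Lemma 6.2.** *Every $h\in\operatorname{Per}\Lambda_J$ has a positive multiple in $\operatorname{Per}\Lambda$.*

*Proof.* The bisection $W_h$ of $\Lambda_J$ gives a central unitary of $C^*(\Lambda_J)$. Let $w$ be its image in $\mathcal O$. It is a finite sum of terms $s_\mu s_\nu^*$ of degree $h$, with $\mu,\nu\in\Lambda_J$.

An element is fixed by $\phi^{\epsilon_i}$ iff it commutes with $s_e$ and $s_e^*$ for all edges $e$ of colour $i$. So $w$ is fixed by $\phi^{\epsilon_i}$ for $i\in J$. These endomorphisms commute, so for every colour $j$ the same is true of $w_j=\phi^{\epsilon_j}(w)$. Hence $w_j$ commutes with $w$.

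The unitary $w^*w_j$ has degree $0$ and is a sum of terms $s_\mu s_\nu^*$. It is therefore a permutation matrix in $\operatorname{span}\{s_\mu s_\nu^*:\mu,\nu\in\Lambda^p\}$ for some $p$, and so it has finite order.

Thus some power $w^a$ with $a\geq 1$ is fixed by every $\phi^{\epsilon_j}$, and hence commutes with $C(X)$. Its support is a nonempty subset of $\mathcal I\cap\mathcal G_\Lambda$ of degree $ah$. ∎

Consider two colours, numbered $1$ and $2$ for convenience, with edges $e_s$ and $f_t$. For a relation $e_sf_t=f_{t'}e_{s'}$, computing $F(j)=j|_{e_sf_t}$ in both ways gives
$$F(j)=m_2\left\lfloor\frac{t+m_1\lfloor(s+j)/n_1\rfloor}{n_2}\right\rfloor=m_1\left\lfloor\frac{s'+m_2\lfloor(t'+j)/n_2\rfloor}{n_1}\right\rfloor.\tag{6.1}$$
Call $j$ a *jump* if $F(j)\ne F(j-1)$.

**Lemma 6.3.**

(a) *If $g_1<g_2$, then $|m_1|=n_1=g_1$ and $g_1\mid g_2$. In every relation, $t'=s+n_1\lfloor t^*/n_1\rfloor$, where $t^*=t$ if $m_1>0$ and $t^*=n_2-1-t$ if $m_1<0$.*

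(b) *If $g_1=g_2=g$, then $\gcd(m_1,n_2)=\gcd(m_2,n_1)=g$. There is a permutation $\pi$ of $\mathbb Z/g$ such that $t'\equiv s$ and $s'\equiv\pi(t)$ modulo $g$ in every relation.*

*Proof.* Put $M_i=|m_i|$ and $\alpha=M_1/n_2$. The first formula in (6.1) shows the following.

* If $\alpha\ge1$, consecutive jumps are $n_1$ apart, and the absolute jump sizes are $M_2\lfloor\alpha\rfloor$ and $M_2\lceil\alpha\rceil$.
* If $\alpha\le1$, every jump has absolute size $M_2$, and the gaps between consecutive jumps are $n_1\lfloor1/\alpha\rfloor$ and $n_1\lceil1/\alpha\rceil$.

All listed values occur, as one sees by averaging. In both cases the jumps have density $\min(M_1,n_2)/(n_1n_2)$. The second formula gives the same statements with the colours exchanged. Hence
$$\kappa:=\min(M_1,n_2)=\min(M_2,n_1).$$

If two different jump sizes occur, their difference equals both $M_2$ and $M_1$, and $n_2=\kappa=n_1$. If two different gaps occur, their difference equals both $n_1$ and $n_2$, and $M_1=\kappa=M_2$. In either case $(n_1,M_1)=(n_2,M_2)$.

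Otherwise one of $M_1,n_2$ divides the other, and likewise for $M_2,n_1$. Then $\kappa$ divides all four numbers and equals both $\gcd(M_1,n_2)$ and $\gcd(M_2,n_1)$. If $M_1=M_2=\kappa$ or $n_1=n_2=\kappa$, then $g_1=g_2=\kappa$. If not, then one colour has $n_i=M_i=g_i=\kappa$, and this divides the gcd of the other colour. This proves the first sentences of (a) and (b).

In case (a), $n_1$ divides $m_2$ and $n_2$. The second formula in (6.1) becomes $\pm m_2\lfloor(t'+j)/n_2\rfloor$, where $\pm$ is the sign of $m_1$. For integers $y$ we have $\lfloor-y/n_2\rfloor=-\lfloor(y+n_2-1)/n_2\rfloor$. So the first formula becomes
$$\pm m_2\left\lfloor\frac{t^*+n_1\lfloor(s+j)/n_1\rfloor}{n_2}\right\rfloor=\pm m_2\left\lfloor\frac{n_1\lfloor t^*/n_1\rfloor+s+j}{n_2}\right\rfloor .$$
Comparing the jumps gives the formula for $t'$.

In case (b), a jump satisfies $j\equiv-s\pmod{n_1}$ and $j\equiv-t'\pmod{n_2}$. So $s\equiv t'\pmod g$. Since $\gcd(m_1,n_2)=g$, the $\mathbb Z$-orbits of the paths $e_sf_t$ are classified by $t\bmod g$. The same orbits are classified by $s'\bmod g$. This gives $\pi$. ∎

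*Proof of Proposition 6.1.* For an infinite path $x$ and $v\in\mathbb N^k$, let $x_i(v)\in\{0,\dots,n_i-1\}$ be the label of the edge $x(v,v+\epsilon_i)$. These labels determine $x$. Write $\Sigma h=\sum_ih_i$.

Fix a value $g$ taken by the $g_i$, and let $J=\{i:g_i=g\}$. By Lemma 6.3(b), the *low digit*
$$\operatorname{lo}(v)=x_i(v)\bmod g\ \in\{0,\dots,g-1\}$$
does not depend on $i\in J$. Moreover, for $i,j\in J$, the digit $\operatorname{lo}(v+\epsilon_j)$ is the image of $\operatorname{lo}(v+\epsilon_i)$ under a fixed permutation. Composing such steps gives:

**(L)** If $h$ is supported in $J$ and $\Sigma h=0$, then there is a permutation $\pi_h$ such that $\operatorname{lo}(v+h)=\pi_h(\operatorname{lo}(v))$ for all $x$ and all $v$ with $v,v+h\in\mathbb N^k$.

The same statement holds for infinite paths of $\Lambda_J$.

**Step 1.** *Let $h$ be supported in $J$, with $\mathbf m^h=\mathbf n^h$. Suppose $g=1$ or $\Sigma h=0$. Then a positive multiple of $h$ lies in $P$.*

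For $i\in J$ put $\bar n_i=n_i/g$ and $\bar m_i=m_i/g$. By Lemma 6.3(b), $\gcd(\bar n_i,\bar m_j)=1$ for all $i,j\in J$. Call $\bar s=\lfloor s/g\rfloor$ the *high digit* of a label $s$. The group $g\mathbb Z\cong\mathbb Z$ is stable under restriction by these edges. It acts on the high digits of colour $i$ as the $(\bar n_i,\bar m_i)$-odometer.

For two colours in $J$, (6.1) gives
$$F(gj)=g\,\bar m_2\left\lfloor\frac{\bar t+\bar m_1\lfloor(\bar s+j)/\bar n_1\rfloor}{\bar n_2}\right\rfloor .$$
This function of $j$ is determined by $(\bar s,\bar t)$. Conversely, it determines $\bar s$ through its jumps, and then determines $\bar t$ because $\gcd(\bar m_1,\bar n_2)=1$. The same holds for $(\bar t',\bar s')$.

So the commutation relations induce bijections $(\bar s,\bar t)\mapsto(\bar t',\bar s')$. These inherit the associativity condition from $\Lambda_J$. They define a single-vertex quotient graph $\bar\Lambda$ of $\Lambda_J$. The action of $g\mathbb Z$ descends to $\bar\Lambda$ and makes it a BS semigroup with parameters $(\bar n_i,\bar m_i)$.

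This action is transitive on each $\bar\Lambda^p$, by induction on $p$. Indeed, if it is transitive on $\bar\Lambda^p$, then the stabiliser of a path there is $\bar{\mathbf n}^p\mathbb Z$. It restricts onto $\bar{\mathbf m}^p\mathbb Z$, which is transitive on the edges of each colour by coprimality.

Take a periodic point $y$ of $\bar\Lambda$. After replacing $h$ by a positive multiple, we can write $h=p-q$ with $\sigma^py=\sigma^qy=y$. Let $\lambda=y(0,p+q)$. If $j$ fixes $\lambda$, then $j|_{y(0,p)}=j|_{y(0,q)}$, because $\mathbf m^h=\mathbf n^h$. So $\sigma^p(j\cdot y)=\sigma^q(j\cdot y)$.

By transitivity, these points $j\cdot y$ are dense in the cylinder of $\lambda$. Thus $\sigma^p(\lambda z)=\sigma^q(\lambda z)$ for all $z$. Applying $\sigma^{p+q}$ gives $h\in\operatorname{Per}\bar\Lambda$.

So the high digits of every infinite path of $\Lambda_J$ have period $h$. The low digits have period $g!\,h$: this is trivial if $g=1$, and follows from (L) otherwise. Hence $g!\,h\in\operatorname{Per}\Lambda_J$, and Lemma 6.2 completes Step 1.

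**Step 2.** *Every $h\in Q$ has a positive multiple in $P$.*

Write $h=\sum_gh^{(g)}$, where $h^{(g)}$ is the part of $h$ supported on the colours with $g_i=g$. By Lemma 6.3(a), $m_i=\pm n_i$ unless $g_i$ is maximal. So
$$h\in2\mathbb Z^k\text{ and }\mathbf m^h=\mathbf n^h\ \Longrightarrow\ \mathbf m^{h^{(g)}}=\mathbf n^{h^{(g)}}\text{ for all }g.\tag{6.2}$$
Now apply Step 1 to each part of $2h$.

**Step 3.** *$P\subset Q$.*

It suffices to show that $\Sigma h^{(g)}=0$ for all $g\ge2$ and all $h\in P\cap2\mathbb Z^k$. We use induction on the number of nonzero parts of $h$. Let $g$ be largest with $h^{(g)}\ne0$. We may assume $g\ge2$. Define $J$ and $\operatorname{lo}$ for this $g$.

Let $g'$ be the largest $g_i$ smaller than $g$, or $1$ if there is none. By Lemma 6.3(a), $g'\mid g$, and $n_i\mid g'$ whenever $g_i<g$. Put
$$\beta(v)=\lfloor\operatorname{lo}(v)/g'\rfloor .$$
Suppose $g_i<g$. The formula for $t'$ in Lemma 6.3(a) gives $\beta(v)=\beta(v+\epsilon_i)$ if $m_i>0$, and $\beta(v)=g/g'-1-\beta(v+\epsilon_i)$ if $m_i<0$. In both cases $\beta(v+2\epsilon_i)=\beta(v)$.

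Write $h=p-q$ as the difference of its positive and negative parts. Since $\sigma^p=\sigma^q$, we have $\beta(p)=\beta(q)$. Since $p$ and $q$ are even, it follows that
$$\beta(p^{(g)})=\beta(q^{(g)})\quad\text{for every }x\in X.\tag{6.3}$$

Fix $i\in J$. By (L), the digits $\operatorname{lo}(p^{(g)})$ and $\operatorname{lo}(q^{(g)})$ are the images of $\operatorname{lo}((\Sigma p^{(g)})\epsilon_i)$ and $\operatorname{lo}((\Sigma q^{(g)})\epsilon_i)$ under fixed permutations.

Suppose $\Sigma p^{(g)}\ne\Sigma q^{(g)}$. Then these two digits can be prescribed independently, because every word in edges of colour $i$ begins some infinite path. Choose $x$ with $\operatorname{lo}(p^{(g)})=0$ and $\operatorname{lo}(q^{(g)})=g-1$. Since $g'<g$, this contradicts (6.3). So $\Sigma h^{(g)}=0$.

By (6.2) and Step 1, $ah^{(g)}\in P$ for some $a\ge1$. The inductive hypothesis applies to $a(h-h^{(g)})$, and this completes Step 3.

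Steps 2 and 3 prove the proposition, since $Q$ is finitely generated. ∎

*Proof of Theorem A.* Parts (1) and (2) follow from Theorem B and Proposition 6.1. For (4), note that $\rho$ is constant on $\Lambda^{\mathbf 1}$, so $(*)$ fails.

For (3), Theorems B and C leave only one question: when can $\mathcal M$ be a factor with $\Gamma=b^{\mathbb Z}$, $n_i=b^{l_i}$ and $|m_i|=(bc)^{l_i}$ for an integer $c\ge2$? Suppose this happens, so that $Q=0$.

If some $l_i=0$, then $2\epsilon_i\in Q$, which is impossible. So $|m_i|>n_i$ for all $i$. By Lemma 6.3(a), the numbers $g_i=n_i$ are then all equal. Hence the $l_i$ are all equal, and $2(\epsilon_i-\epsilon_j)\in Q$ for all $i,j$. This forces $k=1$, $n=b$ and $|m|=cn$.

Conversely, if $k=1$, $n\ge2$ and $|m|=cn$ with $c\ge2$, then $Q=0$, and Theorem B gives $\mathcal M\cong R_{n,c}$. ∎
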